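\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Anomalous Second Spectrum of Two-level Systems with a Dilatation Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the Nguyen--Girvin model of non-gaussian $1/f$ noise, in which each two-level fluctuator shifts the barriers of all the others, without expanding in the coupling $\lambda$. For a barrier distribution of large width $L$ we obtain the second spectrum explicitly for any $\lambda$ and any fixed measuring band. It is always flatter than the $1/f$ law found at order $\lambda^2$. At fixed $\mu=\lambda^2/L$ the first spectrum remains $1/f$, enhanced by a factor $1/(1-\mu/2)$. The second spectrum becomes $f^{-\beta}$, where $\beta<1$ solves a quadratic equation of Knizhnik--Polyakov--Zamolodchikov type. We prove this power law for all $\mu<2$ when the band lies above the $1/f$ range, and for small $\mu$ when it lies inside.
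\end{abstract}
\maketitle

Two-level fluctuators with widely distributed barriers are the standard explanation of $1/f$ noise in solids \cite{DH,Weissman} and an important source of decoherence in qubits \cite{Paladino}. The power spectrum says little about whether they interact. A more sensitive probe is the second spectrum, which records how the noise power in a band wanders in time \cite{Restle,Weissman}. It is a four-point function, and it is hard to calculate for interacting systems. In ordinary mean-field kinetics the cumulants of the total spin are extensive \cite{Li}, so a large sample is gaussian.

Nguyen and Girvin (NG) showed that non-gaussian noise survives the thermodynamic limit if a `dilatation' coupling moves all barriers together \cite{NG}. They froze the slow fluctuators, kept two cumulants of the fast ones and expanded to order $\lambda^2$. The result was a universal $1/f$ second spectrum. A later estimate for hopping conductors gave the same law \cite{OKO}, and we know of no treatment of the NG model beyond that order. Here we remove these approximations and find that the exponent depends on the coupling. Signal-dependent clocks \cite{Ruseckas} and nonlinear functions of gaussian noise \cite{Yadav} have been used before to model first spectra, and both ideas enter our solution.

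We use the version of the model that NG treated analytically. It has $N$ spins $S_i=\pm1$, barriers $\Delta_i=\Delta^{\rm min}+Li/N$, and flip rates $\exp[-\Delta_i-\lambda N^{-1/2}\sum_{j\ne i}S_j]$ with $\lambda>0$. The signal is $V=N^{-1/2}\sum_iS_i$. With $e^{\Delta^{\rm min}}/2$ as the unit of time, the rates are
\begin{equation}
\Gamma_i=\tfrac12 r_i\,e^{-\phi+\epsilon S_i},\qquad r_i=e^{-Li/N},\qquad \phi=\lambda V,\qquad \epsilon=\lambda/\sqrt N .
\label{rates}
\end{equation}
Since $\Gamma_i$ does not depend on $S_i$, detailed balance holds with all configurations equally likely. Observables evolve with $e^{-t\cH}$, where $\cH=\sum_i\Gamma_i(1-\sigma_i^x)\ge0$ and $\sigma_i^x$ flips spin $i$. We write $\|f\|_p=\av{|f|^p}^{1/p}$.

The first spectrum is $W(\omega)=\int dt\,e^{i\omega t}\av{V(0)V(t)}$. For the second, cut the record into windows of length $T$ and fix a band of $n_b$ positive integers $\nu$, with $\omega_\nu=2\pi\nu/T$. Then
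\begin{equation}
P_j=\frac1T\sum_\nu\Big|\int_{jT}^{(j+1)T}\!dt\,e^{i\omega_\nu t}V(t)\Big|^2,\qquad
W^{(2)}(\Omega)=\sum_{j=-\infty}^{\infty}e^{i\Omega Tj}\,{\rm Cov}(P_0,P_j).
\end{equation}
This is the definition of NG for a long record. A signal with correlation $e^{-E|t|}$ has mean band power
\begin{equation}
F(E)=\sum_\nu\Big[\frac{2E}{E^2+\omega_\nu^2}-\frac{2(1-e^{-ET})}{T}\,\frac{E^2-\omega_\nu^2}{(E^2+\omega_\nu^2)^2}\Big].
\end{equation}
This function and its derivatives in $\ln E$ are $O(T\min\{ET,1/ET\})$. We set
\begin{equation}
\mu=\lambda^2/L,\qquad \tau=e^{(1-\mu/2)L},\qquad \Omega=\tau^{-x},
\end{equation}
with $0<x<1$ fixed. We always let $N\to\infty$ first and $L\to\infty$ last. The constants $c,C>0$ depend only on the fixed parameters, and $\asymp$ means equality within such constants.

Our first result holds to all orders in the coupling. {\em For any fixed $\lambda$, $T$ and band,}
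\begin{equation}
W^{(2)}(\Omega)=\frac{\pi\lambda^2}{L^3\,\Omega T}\,[G(x)+o(1)],\qquad G(x)=\av{F(e^{\phi_1})F(e^{\phi_2})},
\label{resA}
\end{equation}
{\em where $\phi_1,\phi_2$ are centered gaussian variables with variance $\lambda^2$ and covariance $(1-x)\lambda^2$.}

A Hermite expansion makes $G$ a nonconstant power series in $1-x$ with nonnegative coefficients. Thus $\Omega W^{(2)}$ increases with $\Omega$ for every coupling and every band. Deep in the $1/f$ range, where $T\to\infty$, $F(E)$ tends to its upper bound $2n_b/E$. Then $G\to4n_b^2e^{(2-x)\lambda^2}$, or
\begin{equation}
W^{(2)}(\Omega)\simeq\frac{4\pi n_b^2\lambda^2}{L^3\,\Omega T}\times e^{\lambda^2}(\Omega\tau)^{\mu}.
\label{deep}
\end{equation}
The first factor is the NG result in our units. The second shows that $\mu$ controls the exponent.

Our other results hold at fixed $\mu$. {\em For $0<\mu<2$ and $\omega=\tau^{-x}$,}
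\begin{equation}
W(\omega)=\frac{\pi+o(1)}{(1-\mu/2)\,L\,\omega}.
\label{resB}
\end{equation}
{\em Let $\beta_n$ be the positive root of}
\begin{equation}
\tfrac12\mu\beta^2+\big(1+\tfrac12\mu-2n\mu\big)\beta=1-n^2\mu .
\label{kpz}
\end{equation}
{\em For $0<\mu<2$ and a band above the $1/f$ range ($T\to0$ after $N\to\infty$),}
\begin{equation}
T\,W^{(2)}(\Omega)/\av{P}^2\asymp\tau\,(\Omega\tau)^{-\beta_0}.
\label{resC}
\end{equation}
{\em For a band inside the $1/f$ range, with $T=e^{bL}$, $8\mu<b\le1/70$ and $x\ge3/5$,}
\begin{equation}
T\,W^{(2)}(\Omega)=L^{O(1)}\,e^{\lambda^2}\,\tau\,(\Omega\tau)^{-\beta_2}.
\label{resD}
\end{equation}
Here $L^{O(1)}$ lies between two fixed powers of $L$, so it is only logarithmic in $\Omega$. For small $\mu$ the exponents are $\beta_0=1-\mu+\frac32\mu^2+\dots$ and $\beta_2=1-\mu-\frac52\mu^2+\dots$. As $\mu\to2$, $\beta_0$ falls to $\sqrt2-1$.

The proofs rest on the fact that the factor $e^{-\phi}$ in Eq.~(\ref{rates}) is common to all rates. It can be removed by a random time change \cite{EK}. {\em In the internal time $s=\int_0^te^{-\phi}dt'$ the spins are exactly independent.} They have flip rates $\frac12r_ie^{\epsilon S_i}$, relaxation rates $r_i\cosh\epsilon$, and stationary weight $e^{-\phi}$.

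We first reduce $W^{(2)}$ to a two-point function. Let $w(S)$ be the mean of $LP_0$ given the initial configuration $S$. The dynamics is reversible, and $P_0$ is unchanged when its window is read backwards. Hence, for $j\ge1$, $L^2\,{\rm Cov}(P_0,P_j)$ is the connected part of $\av{w\,e^{-(j-1)T\cH}w}$. For an eigenvalue $E$ and $\Omega T\le\pi$, the geometric sum over $j\ge1$ is $[(E-i\Omega)T]^{-1}+O(1)$. Therefore
\begin{equation}
L^2\Omega T\,W^{(2)}=\|w\|_\Omega^2+O\big(L^2\Omega T\av{P^2}\big),\qquad
\|f\|_\Omega^2\equiv\Big\langle f\,\frac{2\Omega\cH}{\cH^2+\Omega^2}\,f\Big\rangle .
\label{red}
\end{equation}
By stationarity $\|P\|_4\le CT$. The seminorm $\|f\|_\Omega$ ignores constants and obeys
\begin{equation}
\|f\|_\Omega^2\le\min\big\{\|f\|_2^2,\ 2\av{f\cH f}/\Omega,\ 2\Omega\av{f\cH^{-1}f}\big\}.
\label{three}
\end{equation}

The last bound eliminates fast variables, as in Ref.~\cite{KV}. Suppose that $f$ averages to zero over the spins with $r_i\ge R$, whatever the values of the others. For any $g$, let $\hat g$ be its average over those spins with weight $e^{-\phi}$. The spectral gap of independent spins gives $\av{g\cH g}\ge R\av{e^{-\phi}(g-\hat g)^2}$. Applying the Schwarz inequality to $\av{fg}=\av{f(g-\hat g)}$ with $g=\cH^{-1}f$, we find
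\begin{equation}
\av{f\cH^{-1}f}\le\av{e^{\phi}f^2}/R .
\label{fast}
\end{equation}

We now find the first spectrum by a cavity argument \cite{MPV}. Consider the spins with $r_i\ge R$ in isolation. Through Eq.~(\ref{rholim}), $\cH$ and $\phi$ refer to this subsystem, and $\sigma^2=\av{\phi^2}$. Define $\rho$ by $\av{\phi e^{-t\cH}\phi}=\mu\int e^{-Et}\rho(dE)$. For $z>0$ put
\begin{equation}
y(z)=\int\frac{zE\,\rho(dE)}{(z+E)^2},\qquad h=1+\frac{\cH}{z+\cH}\phi,\qquad
U_r(z)=\av{h\,(z+\cH+re^{-\phi})^{-1}h}.
\end{equation}
Add one spin $S_0$ with bare rate $r$. On functions even and odd in $S_0$, the new generator is
\[
\begin{pmatrix}\cH\cosh\epsilon&-\cH\sinh\epsilon\\-\cH\sinh\epsilon&\ \cH\cosh\epsilon+re^{-\phi}\end{pmatrix},
\]
and the new field is the vector $(\phi,\epsilon)$. By block inversion, the Laplace transform of its autocorrelation is
\[
\av{\phi\,(z+\cH\cosh\epsilon)^{-1}\phi}+\epsilon^2U_r(z)+O(N^{-2}/z).
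\]
The same enlarged system can be built in two ways. We may add a spin at the slow end, or multiply $\cH$ by $e^{-L/N}$ and add a spin at the fast end. Equating the two expressions and using $\epsilon^2=\mu L/N$ gives $y=zU_R-zU_1$. The error is $O(1/N)$ uniformly in $z$, and we drop it.

The definition of $\rho$ gives $zU_0=1+\frac\mu2(y+zy')$. With $I=z(U_0-U_R)$ we obtain $(1-\frac\mu2)y-\frac\mu2zy'=1-zU_1-I$. Since $y$ is bounded, for $\mu<2$ the solution is
\begin{equation}
y(z)=\frac2\mu\int_1^\infty dt\;t^{-2/\mu}\,\big[1-ztU_1(zt)-I(zt)\big].
\label{cavity}
\end{equation}

The two corrections come from the two ends of the barrier distribution. To bound them, use $A^{-1}-A^{-1}BA^{-1}\le(A+B)^{-1}\le A^{-1}$ for positive operators. Also, $z(z+\cH)^{-1}$ is a doubly stochastic matrix, so it contracts every $p$-norm. In particular $\|h\|_{2L}\le1+2\|\phi\|_{2L}\le CL$. H\"older's inequality with exponents $L$ and $L/(L-1)$ then gives
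\begin{equation}
0\le I\le CL^2e^{\sigma^2/2}R/z,\qquad
0\le zU_1\le\av{h^2\min\{1,ze^{\phi}\}}\le CL^2\min\{1,ze^{\sigma^2/2}\}.
\label{upper}
\end{equation}

For a lower bound we use the variational formula
\begin{equation}
U_1=\max_g\big[2\av{gh}-\av{g(z+\cH+e^{-\phi})g}\big].
\label{var}
\end{equation}
By reversibility, $\av{e^\phi(h-1)}$ is an average over $t$ of $\frac12\av{(e^{\phi(0)}-e^{\phi(t)})(\phi(0)-\phi(t))}$, which is nonnegative. For large $N$, $\av{e^\phi\cH e^\phi}\simeq\epsilon^2\sum_ir_i\av{e^\phi}\le\mu e^{\sigma^2/2}$. The choice $g=e^\phi/4$ therefore yields
\begin{equation}
U_1(z)\ge\tfrac14e^{\sigma^2/2}\qquad\text{for }z\le e^{-3\sigma^2/2}.
\label{lower}
\end{equation}

Equation (\ref{cavity}) implies $y\le(1-\mu/2)^{-1}$, so $\rho$ has bounded mass per unit of $\ln E$. Moreover $y$ determines $\rho$, because $y/z$ is a double Laplace transform. Pointwise convergence of $y$ thus implies convergence of $\rho$ against continuous functions that decay exponentially in $|\ln E|$. We use this twice.

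First take all the spins, with $\mu$ fixed and $\omega=\tau^{-x}$. Then $I\le CL^2/z\tau$. Also $zU_1$ is exponentially small in $L$ for $z\le\omega^{1/2}$, by the middle bound on $zU_1$ in Eq.~(\ref{upper}) and $\av{\phi^2}=\mu L$. For $z$ of order $\omega$, larger arguments have exponentially small weight in Eq.~(\ref{cavity}). Hence $y\to(1-\mu/2)^{-1}$, and $\rho\to(1-\mu/2)^{-1}dE/E$ on the scale $E\sim\omega$. Since $L\omega W=\int2\omega E\,\rho(dE)/(E^2+\omega^2)$, this proves Eq.~(\ref{resB}).

Next fix $\lambda$ and $z$, and take $R=\Omega L^4$. Then $\mu\to0$, $I\to0$ and $\sigma^2\to x\lambda^2$. We have $\|h-1\|_2^2\le\av{\phi\cH\phi}/z=O(\mu)$. Dropping $\cH$ in Eq.~(\ref{var}) bounds $U_1$ from above. The choice $g=(z+e^{-\phi})^{-1}$, for which $\av{g\cH g}=O(\mu)$, bounds it from below. Both bounds tend to $\av{(z+e^{-\phi})^{-1}}$. The weight in Eq.~(\ref{cavity}) concentrates at $t=1$, so $y\to\av{(1+ze^\phi)^{-1}}$. That is,
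\begin{equation}
\rho(dE)\to{\rm Prob}(e^{-\phi}>E)\,dE/E,
\label{rholim}
\end{equation}
with $\phi$ a centered gaussian of variance $x\lambda^2$.

We return to the full system and make the NG separation into fast and slow spins quantitative. Call the spins with $r_i\ge R$ fast. Write $\phi=\phi_f+u$, where $\phi_f$ is their contribution. Let $P'$ be the band power when the other spins are clamped at their initial values. Clamping multiplies the rates of the isolated fast system by $e^{-u}$. The mean of $LP'$ at given $u$ is therefore
\begin{equation}
m(u)=\int F(Ee^{-u})\,\rho(dE).
\end{equation}
This function and each of its derivatives are bounded by $CT$.

To compare $P'$ with $P$, give the fast spins the same history in internal time. Let $\eta=(RTe^{\lambda^2/2})^{1/4}$ be small. The other spins contribute to $\phi$ and to $V$ a drift of root mean square $O(R)$ and a martingale with variance $O(R)$ per unit internal time. By Doob's inequality, these contributions change by less than $\eta$ up to $s=\eta^3/R$, except with probability $C\eta$. The mean internal time at $t=2T$ is $2Te^{\lambda^2/2}$, so it exceeds $\eta^3/R$ with probability at most $2\eta$.

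Outside these events, the two signals and the logarithms of the two clock rates differ by at most $\eta$ for $t\le2T$. A change of variable in the Fourier integrals then gives $|P-P'|\le C\eta^{1/2}\int_0^{2T}(1+V^2)dt$. On the exceptional events we use $\|P-P'\|_4\le CT$. Together these give $\|P-P'\|_2\le CT\eta^{1/4}$. Finally, the mean of $LP'$ given the whole initial configuration differs from $m(u)$ by a function to which Eq.~(\ref{fast}) applies. Thus
\begin{equation}
\|w-m(u)\|_\Omega\le CLT\Big[\big(RTe^{\lambda^2/2}\big)^{1/16}+\big(e^{\lambda^2}\Omega/R\big)^{1/2}\Big].
\label{clamp}
\end{equation}

We can now prove Eq.~(\ref{resA}). With $\lambda$ and $T$ fixed and $R=\Omega L^4$, the error (\ref{clamp}) is $O(1/L)$. Split $u=\phi_a+\phi_s$ between the active spins, with $\Omega L^{-4}\le r_j<R$, and the slower ones. The variance of $\phi_a$ is $\sigma_a^2=8\mu\ln L$. Expand
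\[
m(u)=m(\phi_s)+f+O(\phi_a^2),\qquad f=m'(\phi_s)\,\phi_a .
\]
By Eq.~(\ref{three}), the first term has seminorm $O(L^{-2})$ and the last has seminorm $O(\sigma_a^2)$. So $\|w\|_\Omega=\|f\|_\Omega+o(L^{-1/2})$.

To evaluate $\|f\|_\Omega^2=2\Omega\,{\rm Re}\av{f(\cH-i\Omega)^{-1}f}$, set $\kappa=e^{-\phi_s}\av{e^{-\phi_f}}$ and
\[
g=m'(\phi_s)\sum_{j\ \rm active}\frac{\epsilon S_j}{\kappa r_j-i\Omega}.
\]
In every $p$-norm, $g$ and its derivatives in $\phi_s$ are $O(\sigma_a/\Omega)$. Flips of fast spins leave $g$ unchanged. Flips of slow spins contribute $O(\sigma_aL^{-4})$ to $\cH g$, by Taylor expansion to second order. Flips of active spins multiply the $j$th term by $r_je^{-\phi+\epsilon S_j}$, and replacing $e^{-\phi_a+\epsilon S_j}$ by $1$ here costs $O(\sigma_a^2)$. Hence
\[
(\cH-i\Omega)g=f+e_1+e_2,\qquad \|e_1\|_2=O(\sigma_a^2),\qquad
e_2=\Big(\frac{e^{-\phi_f}}{\av{e^{-\phi_f}}}-1\Big)(f+i\Omega g).
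\]
The operator $\Omega(\cH-i\Omega)^{-1}$ has norm at most one. It maps $e_2$ to a function of norm $O(\sigma_aL^{-2})$, by Eq.~(\ref{fast}) and $\Omega^2/(E^2+\Omega^2)\le\Omega/2E$. Since $\|f\|_2=O(\sigma_a)$,
\begin{equation}
\|f\|_\Omega^2=2\Omega\,{\rm Re}\av{fg}+O(\sigma_a^3)
=2\mu\Big\langle m'(\phi_s)^2\big[\arctan(\kappa L^4)-\arctan(\kappa L^{-4})\big]\Big\rangle+o(\mu).
\end{equation}
The square bracket tends to $\pi/2$, and $\phi_s$ becomes gaussian with variance $(1-x)\lambda^2$. By Eq.~(\ref{rholim}), $-m'(u)$ tends to the average of $F(e^{-u-\phi_f})$ over $\phi_f$. Thus $\|f\|_\Omega^2=\pi\mu[G(x)+o(1)]$, and Eq.~(\ref{red}) gives Eq.~(\ref{resA}).

At fixed $\mu$ the active spins can no longer be treated linearly, and we use the time change directly. Let $Q_f(z)=\av{f(z+\cH)^{-1}f}$. We claim that for $f=e^{(n-1)\phi}$,
\begin{equation}
Q_f(z)\asymp e^{\lambda^2}\tau\,(z\tau)^{-\beta_n},\qquad C\le z\tau\le e^{D'L}.
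\label{Q}
\end{equation}
Here either $n=0$ and $\mu<2$, or $n=2$ and $\mu<1/4$. The constant $D'$ is any number below $D$, where
\[
v=1+\tfrac12\mu-2n\mu,\qquad k=1-n^2\mu,\qquad D=\sqrt{v^2+2\mu k}.
\]
The root of Eq.~(\ref{kpz}) is $\beta=(D-v)/\mu$. It lies in $(0,1)$, because $p(q)=\frac12\mu q^2+vq-k$ has $p(0)<0$ and $p(1)=\mu$.

Measure internal time in units of $e^L$, and let $\ell(s)=\int_1^{e^L}e^{-r|s|}dr/r$. By the functional central limit theorem for the independent spins, $\phi(s)$ tends as $N\to\infty$ to $\psi(s)+\mu\ell(s)-\lambda^2$. Here $\psi$ is a centered gaussian process with covariance $\mu\ell(s-s')$. Correlations in physical time converge too, since the time change is continuous and $e^{\pm\phi}$ has moments bounded in $N$. Changing variables from $t$ to $s$ gives
\[
Q_f(z)=e^L\int_0^\infty ds\,\Big\langle e^{(n-1)\phi(0)+n\phi(s)}\exp\Big[-ze^L\int_0^se^{\phi(s')}ds'\Big]\Big\rangle .
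\]
The first exponential has mean $e^{\lambda^2/2+n^2\mu\ell(s)}$. It is absorbed by shifting $\psi(s')$ by $\mu[(n-1)\ell(s')+n\ell(s-s')]$. With $\zeta=z\tau$ we obtain the exact formula
\begin{equation}
Q_f(z)=e^{\lambda^2}\tau\int_0^\infty ds\;e^{n^2\mu\ell(s)}\av{e^{-\zeta M_s}},\qquad
M_s=\int_0^sds'\,e^{n\mu[\ell(s')+\ell(s-s')]}\,e^{\psi(s')-\lambda^2/2}.
\label{gmc}
\end{equation}

The variable $M_s$ is a gaussian multiplicative chaos, and we need two known facts about it \cite{Kahane,RV}. The first is Kahane's inequality. Let a convex function of at most polynomial growth be applied to a positively weighted integral of $e^{\psi-\av{\psi^2}/2}$. Then its mean cannot decrease when the covariance of $\psi$ is increased pointwise. The second concerns the limit $Z$ of the regularized unweighted integral on $[0,1]$ with covariance $\mu\ln(1/|t-t'|)$. For $\mu<2$, $Z$ has finite negative moments of all orders.

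Since $-s\ell'(s)=e^{-s}-e^{-se^L}$ lies in $[0,1]$, we have $\ell(s)\le\ell(st)\le\ell(s)+\ln(1/t)$ for $0<t\le1$. We apply this to both the covariance and the weight in $M_s$. The weight stays integrable because $n\mu<1$. Kahane's inequality gives
\begin{equation}
\av{e^{-C\zeta X}}\le\av{e^{-\zeta M_s}}\le\av{e^{-\zeta XZ}},\qquad
X=s\exp\big[(2n-\tfrac12)\mu\ell+\sqrt{\mu\ell}\,\xi\big],
\label{sandwich}
\end{equation}
where $\ell=\ell(s)$ and $\xi$ is a standard gaussian independent of $Z$.

For $1\le\ell\le L-1$ we have $s\asymp|ds/d\ell|\asymp e^{-\ell}$. Then $X\asymp e^{-B}$, where $B$ is distributed as a Brownian motion at time $\ell$ with drift $v$ and variance $\mu\ell$. If we extend this form to all $\ell>0$, the Laplace transform of the gaussian density gives
\begin{equation}
\int_0^\infty d\ell\;e^{-k\ell}\av{e^{-\zeta Ze^{-B}}}
=\frac1D\int_{-\infty}^\infty dB\;e^{(vB-D|B|)/\mu}\,\av{e^{-\zeta Ze^{-B}}}_Z\asymp\zeta^{-\beta}.
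\label{bm}
\end{equation}
Indeed, the kernel equals $e^{-\beta B}$ for $B>0$ and is smaller than this for $B<0$, while $\av{Z^{-\beta}}$ is finite. The same estimate holds with $Z$ replaced by a constant.

It remains to bound the two end ranges in Eqs.~(\ref{gmc}) and (\ref{bm}). We use $e^{-t}\le Ct^{-q}$. With $q=2$, the range $\ell<1$ contributes $O(\zeta^{-2})$. With $0<q<\beta$, the range $\ell>L-1$ contributes $O(\zeta^{-q}e^{Lp(q)})$. Because $p(\beta)=0$ and $p'(\beta)=D$, this is $o(\zeta^{-\beta})$ for $q$ close to $\beta$ and $\zeta\le e^{D'L}$. This proves Eq.~(\ref{Q}).

Equation (\ref{kpz}) is a relation of the type found by Knizhnik, Polyakov and Zamolodchikov \cite{KPZ}. Its derivation from a drifting Brownian motion follows Duplantier and Sheffield \cite{DS}. Related formulas govern time-changed Brownian motion \cite{DB}, and the case $n=0$ appears in moment bounds for the inverse of a chaos \cite{BK}.

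To pass from $Q_f$ to real frequencies, note that for $0<\alpha<1$
\begin{equation}
2\alpha\Omega\,[Q_f(\Omega)-\alpha Q_f(\alpha\Omega)]\le\|f\|_\Omega^2\le4\Omega\,Q_f(\Omega),
\label{taub}
\end{equation}
as one checks for each eigenvalue. Since $\beta<1$, a small fixed $\alpha$ gives $\|e^{-\phi}\|_\Omega^2\asymp e^{\lambda^2}(\Omega\tau)^{1-\beta_0}$. This covers all $0<x<1$, because $D>1$ for $n=0$.

Now let $T\to0$. Each Fourier amplitude equals $(i\omega_\nu)^{-1}\int_0^T(1-e^{i\omega_\nu t})dV$. Over a short window the drift of $V$ is $O(T)$, which is negligible beside its martingale part of order $T^{1/2}$. The martingale has variance $4N^{-1}\sum_i\Gamma_i$ per unit time, and for large $N$ this is proportional to $e^{-\phi}$. Thus $w/\av w\to e^{-\phi-\lambda^2/2}$ in mean square. The ratio $\av{P^2}/\av P^2$ stays bounded by Burkholder's inequality. Equation (\ref{red}) now gives Eq.~(\ref{resC}).

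For a band inside the $1/f$ range, rescaling time does not change the leading part of the band power, so we must isolate the correction. Take $R=e^{-L/4}$, so that $\sigma^2=\lambda^2/4$. Split $u=a+\phi_s$, where $a$ comes from the spins with $e^{-L/2}\le r_i<R$. For $N\to\infty$, $a$ has the centered gaussian density $\mathcal N$ with variance $\sigma^2$. Let $\bar m(\phi_s)$ be the average of $m$ over $a$.

We can write $F(E)=\int_0^\infty d\omega\,\Phi(\omega)\,2E/(E^2+\omega^2)$, where $\Phi\ge0$ is a sum of Fej\'er kernels. It has total mass $n_b$ and obeys $\Phi\le CT\min\{(\omega T)^2,(\omega T)^{-2}\}$. We also have the identity
\[
\frac{2\omega E}{E^2+\omega^2}=\int_{-\pi/2}^{\pi/2}d\vartheta\,\frac{zE}{(z+E)^2}\Big|_{z=\omega e^{i\vartheta}} .
\]
The function $y$ is analytic off the negative axis and bounded for ${\rm Re}\,z\ge0$. Shifting the $a$ contour by $-i\vartheta$ therefore gives
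\begin{equation}
\bar m(\phi_s)=\int_0^\infty\frac{d\omega}{\omega}\,\Phi(\omega)\int da\,\mathcal N(a)\,\chi(a)\,y(\omega e^{a+\phi_s}),\qquad
\chi(a)=\int_{-\pi/2}^{\pi/2}d\vartheta\,e^{\vartheta^2/2\sigma^2}\cos\frac{\vartheta a}{\sigma^2}.
\label{mbar}
\end{equation}
Only real arguments of $y$ occur here. For these, Eqs.~(\ref{cavity}), (\ref{upper}) and (\ref{lower}) give
\[
y(z)=(1-\mu/2)^{-1}-ze^{\sigma^2/2}Y(z)+O\big(L^2e^{\sigma^2/2}R/z\big),
\]
with $0\le Y\le CL^2$ everywhere and $Y\ge c$ for $z\le e^{-2\sigma^2}$. In Eq.~(\ref{mbar}) the first term yields a constant. The last yields a function of norm at most $CL^2T^2Re^{\lambda^2}$. The middle term yields $-e^{\phi_s+\sigma^2}\gamma(\phi_s)$, where
\[
\gamma(\phi_s)=\int d\omega\,\Phi(\omega)\int da\,\mathcal N(a-\sigma^2)\,\chi(a)\,Y(\omega e^{a+\phi_s}).
\]

Since $\chi$ is bounded, $|\gamma|\le CL^2$. The region $|a-\sigma^2|\le\sigma^2/4$ carries all but an exponentially small part of the gaussian weight, and there $\chi\ge1$ for large $L$. Almost all the mass of $\Phi$ lies below $T^{-1/2}$. Hence $\gamma\ge c$ for $\phi_s\le\frac12\ln T-\lambda^2$. Above this value we redefine $\gamma=1$. By a gaussian tail bound, this changes $\bar m$ by at most $CL^2e^{4\lambda^2}T^{-1/2}$ in norm.

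Now $e^{\phi_s+\sigma^2}\gamma$ is the average of $\gamma e^\phi$ over the spins with $r_i\ge e^{-L/2}$. We apply Eq.~(\ref{fast}) to the difference of these two functions, and also to $m-\bar m$. Collecting all errors, including Eq.~(\ref{clamp}), we have
\begin{equation}
\|w+\gamma e^\phi\|_\Omega\le CL^2\Big[T\big(RTe^{\lambda^2/2}\big)^{1/16}+T\big(e^{5\lambda^2+L/2}\,\Omega\big)^{1/2}+T^2Re^{\lambda^2}+e^{4\lambda^2}T^{-1/2}\Big].
\end{equation}
Each term is exponentially small in $L$ when $8\mu<b\le1/70$ and $x\ge3/5$. So is the remainder in Eq.~(\ref{red}).

The matrix $(z+\cH)^{-1}$ has nonnegative entries, and $c\le\gamma\le CL^2$. Thus $Q_{\gamma e^\phi}/Q_{e^\phi}$ lies between $c$ and $CL^4$. Equation (\ref{Q}) applies with $n=2$, since $\Omega\tau\le e^{2L/5}$ and $D>2/5$. Taking $\alpha=L^{-5/(1-\beta_2)}$ in Eq.~(\ref{taub}) gives $\|\gamma e^\phi\|_\Omega^2=L^{O(1)}e^{\lambda^2}(\Omega\tau)^{1-\beta_2}$. This is exponentially large and dominates the errors, which proves Eq.~(\ref{resD}).

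Measured second spectra are often fitted with an adjustable exponent \cite{Raicevic}. We have shown that a continuously varying exponent can arise from dilatation alone, while the equilibrium state is that of free spins and the first spectrum is $1/f$. Two limitations remain. The numerical conditions for Eq.~(\ref{resD}) come from crude error bounds and restrict it to $\mu<1/560$, although Eq.~(\ref{Q}) holds up to $\mu=1/4$. Also, like the analytical work of NG, our proofs omit the random fields and random couplings that they included in their simulations.

\end{document}
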